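\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem*{examples}{Examples}
\newtheorem*{remark}{Remark}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\F{{\mathcal F}}

\title{Asymptotic Vassiliev Invariants and Willerton's Fish}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the joint growth of Vassiliev invariants on knots with many crossings. In particular, we determine the limit shape of the set of values of the first two invariants, known as Willerton's fish. This answers a problem of Okuda. As an application, we show that the fish cannot be defined by finitely many polynomial inequalities. We also prove Willerton's conjecture on the maximum of the invariant of degree three.
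\end{abstract}

\maketitle

\section{Introduction}

A Vassiliev invariant of degree $k$ grows at most like $n^k$ on knots with $n$ crossings~\cite{BN}, and it is natural to ask which values are taken at this scale. The classical case is that of the additive invariants $v_2$ and $v_3$ of degrees two and three. They are normalized so that both equal $1$ on the positive trefoil and $v_3$ changes sign under mirror image. Willerton~\cite{W} plotted $(v_2,v_3)$ for the tabulated knots of a given crossing number, saw the outline of a fish, and asked whether this pattern persists. Okuda's problem \cite[Problem~2.10]{O} is to describe the union of the sets
$$\F_n=\left\{\left(\frac{8v_2(K)}{n^2},\frac{24v_3(K)}{n^3}\right) \Bigm| K \text{ has a diagram with } n \text{ crossings}\right\},$$
where we have inserted the factors $8$ and $24$ for convenience. Inequalities of Polyak and Viro~\cite{PV2} and of Okuda (see~\cite{O}) place these sets in the rectangle $[-\frac12,1]\times[-\frac85,\frac85]$. The more precise results that we know of concern special knots: Okuda found boundary curves of degree at most three for some families, and Abe~\cite{A} treated torus knots. Dasbach, Le and Lin~\cite{DLL} discussed the fish in terms of the Jones polynomial.

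The answer involves one auxiliary function. For $\gamma\in(0,1]$, there are a unique integer $j\geq1$ and unique numbers $\delta>\epsilon\geq0$ with $j\delta+\epsilon=1$ and $j\delta^2+\epsilon^2=\gamma$. We set $R(\gamma)=j\delta^3+\epsilon^3$ and $R(0)=0$. Given $\gamma\in[0,1]$ and non-negative numbers $a,z,t,u,q$ of sum $1$, we put $s=z+t$ and
\begin{equation}\label{model}
\begin{split}
X&=s^2+2su+2a(z-q)+\gamma q^2,\\
Y&=s^3+3s^2u+\tfrac32su^2+3az(s+u-q)\\
&\qquad+\tfrac32a^2(z-q)+\tfrac32(1+\gamma)aq^2-R(\gamma)q^3.
\end{split}
\end{equation}
For fixed $q$, let $M(q,x)$ be the maximum of $Y$ under the constraint $X=x$. It is defined for $-2q(1-q)\leq x\leq q^2+(1-q)^2$.

\begin{theorem}\label{main}
The sets $\F_n$ converge in the Hausdorff metric to
$$\F=\{(x,y)\mid -M(1-q,x)\leq y\leq M(q,x)\text{ for some }q\in[0,1]\}.$$
\end{theorem}

Our starting point is the work of Baader and March\'e~\cite{BM} on long orbits of ergodic vector fields. They express a Vassiliev invariant by a Gauss diagram formula and cut the orbit into $N$ intervals. The leading term then depends only on the numbers of crossings between pairs of intervals, and can be computed on torus knots. In their setting the crossings are equidistributed among these pairs. We apply the same count to arbitrary diagrams, where every distribution occurs. This requires a preparation of the diagrams, carried out in Section~2. The count is done in Section~3 and yields a limit shape in all degrees. In Section~4, we prove Theorem~\ref{main} by solving an extremal problem for signed graphs, with the help of Razborov's theorem on triangles. Section~5 contains applications: two arcs of the boundary in closed form, a proof that $\F$ is not semialgebraic, and the realization of integer points. Willerton's conjecture is proved in an appendix.

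\begin{remark}
Each $\F_n$ is finite, so the closure of Okuda's set consists of $\F$ and of isolated points. We do not list the latter, nor do we carry out the maximization defining $M$ in closed form along the whole boundary.
\end{remark}

\section{Shallow Diagrams}

Let $v$ be a real-valued Vassiliev invariant of degree $k\geq2$. Its weight system $W$ assigns to a diagram with $k$ chords the value of $v$ on any corresponding singular knot. It vanishes on diagrams with an isolated chord. For a chord diagram $G$ whose chords carry signs, we define
$$\langle W,G\rangle=\sum_S\epsilon(S)W(S),$$
where $S$ runs over the sets of $k$ chords of $G$ and $\epsilon(S)$ is the product of their signs. The crossings of a knot diagram $D$ form a signed chord diagram, which we also denote by $D$. Implied constants may depend on $v$.

The \emph{depth} of a face of $D$ is the least number of times a path from this face to the unbounded face has to cross $D$. The depth $d$ of $D$ is the largest depth of a face. When a shortest path runs into another one, it can follow it in parallel without getting longer. Hence finitely many points can always be joined to the outside by disjoint shortest paths.

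Let $I$ and $J$ be two arcs of the knot with disjoint interiors, and let $x(I,J)$ be the sum of the signs of the crossings where $I$ passes over $J$. Up to sign, $x(I,J)-x(J,I)$ is the algebraic intersection number of the two projected arcs. We close both arcs by disjoint shortest paths to the unbounded face. Since two closed plane curves have intersection number zero, we obtain
\begin{equation}\label{balance}
x(I,J)-x(J,I)=O(d+1).
\end{equation}
The depth may be comparable to the number of crossings, because of long spirals. The following lemma removes these. Chang and Erickson~\cite{CE} also cut along level curves of the depth, in order to simplify plane curves.

\begin{lemma}\label{shallow}
For every diagram $D$ with $n$ crossings, there is a diagram $D'$ of the same knot, with at most $5n$ crossings and depth $O(\sqrt n)$, such that
$$\langle W,D'\rangle=\langle W,D\rangle+O(n^{k-1/2}).$$
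\end{lemma}

\begin{proof}
For $\ell\geq1$, take the boundary of a thin neighbourhood of the union of the closed faces of depth at least $\ell$. Choosing these neighbourhoods thinner as $\ell$ grows, we get disjoint circles transverse to $D$. They meet $D$ only near crossings. The depths of adjacent faces differ by exactly one, so each of the $4n$ half-edges is met for at most one value of $\ell$. Put $L=\lceil\sqrt n\rceil$ and keep only the circles whose level $\ell$ lies in one residue class modulo $L$. If $w(C)$ denotes the number of points of $C\cap D$, a suitable class gives
$$w=\sum_Cw(C)\leq 4n/L.$$

These circles cut the plane into pieces. Every point of a piece can be joined, inside the piece, to its outer boundary (or to infinity) by a path crossing $D$ at most $L$ times. In each piece, we join the inner circles to the outer boundary by disjoint paths of this kind. We shrink the disc bounded by each circle $C$ and drag it along its path, above the diagram, with its $w(C)$ strands trailing behind as a ribbon. The resulting diagram $D'$ has at most $Lw\leq4n$ new crossings.

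From any point, we reach the outer boundary of its piece with at most $2L+w$ crossings, by running along the side of a ribbon if we meet one. Each disc now lies next to the circle surrounding it. Thus we can go on to infinity by walking along the successive circles, with at most $w$ further crossings. This bounds the depth.

It remains to follow $\langle W,\cdot\rangle$ when the disc bounded by $C$ passes over one strand. This step creates $w(C)$ crossings $c_j$. Turn a set $S$ of $k-1$ of the other crossings into double points. Changing all the $c_j$ does not alter this singular knot, since the disc could equally well have passed under the strand. Changing them one at a time, we find
$$\sum_j\epsilon(c_j)W(S\cup\{c_j\})=0.$$
So only the sets containing at least two of the $c_j$ contribute to the variation, which is therefore $O(w(C)^2n^{k-2})$. The sum over all steps is $O(Lw^2n^{k-2})=O(n^{k-1/2})$.
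\end{proof}

\section{Gauss Diagram Formulae and Limit Shapes}

The Gauss diagram of $D$ is its signed chord diagram, with a base point on the circle and with each chord oriented from the lower to the upper strand. By the theorem of Goussarov, Polyak and Viro~\cite{GPV}, there are real numbers $a_\Gamma$, indexed by the pointed Gauss diagrams $\Gamma$ with at most $k$ arrows, such that
\begin{equation}\label{gpv}
v(K)=\sum_\Gamma a_\Gamma\cdot\#\{\text{subdiagrams of }D\text{ isomorphic to }\Gamma\}
\end{equation}
for every diagram $D$ of every knot $K$. The next lemma extends the count of \cite[Lemma~1]{BM} to all diagrams. For $k=2$, it also follows from~\cite{PV2} and~\cite{CE}.

\begin{lemma}\label{count}
If $K$ has a diagram $D$ with $n$ crossings, then, uniformly in $D$,
$$v(K)=2^{-k}\langle W,D\rangle+o(n^k).$$
\end{lemma}

\begin{proof}
We replace $D$ by the diagram given by Lemma~\ref{shallow}. Fix an integer $N$ and cut the circle, starting at the base point, into intervals $I_1,\dots,I_N$, each containing $O(n/N)$ ends of arrows. Below, the constants in the terms $O(n^k/N)$ do not depend on $N$, and $o(n^k)$ refers to $n\to\infty$ with $N$ fixed.

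The \emph{type} of an arrow consists of its sign, the intervals containing its tail and its head, and, if these coincide, the order of its two ends. We call a set of $k$ arrows \emph{separated} if no interval contains ends of two of them. All but $O(n^k/N)$ sets are separated, and the subdiagram formed by a separated set is determined by the types of its arrows. By~\eqref{gpv}, the numbers of arrows of each type therefore determine $v(K)$ up to $O(n^k/N)+o(n^k)$.

We now build a model with the same numbers. Using finger moves, fix a diagram of the unknot, cut into $N$ intervals, in which the $i$-th and $j$-th intervals run side by side along a short stretch, for all $i<j$. Insert $x_{ij}=x(I_i,I_j)$ full twists in this stretch, the crossings having the sign of $x_{ij}$, and call the resulting knot $K(x)$. A full twist contributes one arrow in each direction. A second Reidemeister move adds two arrows with the same direction and opposite signs. A first Reidemeister move adds an arrow of any type within one interval. By~\eqref{balance}, we have $x(I_j,I_i)=x_{ij}+O(\sqrt n)$. Hence these moves produce a diagram of $K(x)$ with as many arrows of each type as $D$, up to $o(n)$. We conclude that
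$$v(K)=v(K(x))+O(n^k/N)+o(n^k).$$

Increasing $x_{ij}$ by one amounts to a crossing change. Thus $v(K(x))$ is a polynomial of degree at most $k$ in the $x_{ij}$, as is well known for twist sequences~\cite{T}, and its differences of order $k$ are values of $W$. The sum of the $|x_{ij}|$ over the pairs containing a given index is $O(n/N)$. So the monomials of degree $k$ in which an index is repeated contribute $O(n^k/N)$, and
$$v(K(x))=\sum_SW(S)\prod_{\{i,j\}\in S}x_{ij}+O(n^k/N)+o(n^k).$$
Here $S$ runs over the sets of $k$ disjoint pairs in $\{1,\dots,N\}$, viewed as chord diagrams.

Finally, we count $\langle W,D\rangle$ in the same way. In a separated set, a chord with both ends in one interval is isolated, so that $W$ vanishes. The remaining separated sets give the above sum, with $x_{ij}$ replaced by $x(I_i,I_j)+x(I_j,I_i)=2x_{ij}+O(\sqrt n)$. The lemma follows by letting first $n$ and then $N$ go to infinity.
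\end{proof}

\begin{examples}\quad
\begin{enumerate}
\item The weight system of $v_2$ is $1$ on two crossing chords and $0$ otherwise. That of $v_3$ is $\max(e-1,0)$, where $e$ is the number of crossing pairs among the three chords~\cite{PV1}.
\item For the torus knot $T(2,n)$, all chords cross, so $v_2\sim n^2/8$ and $v_3\sim n^3/24$. For equidistributed positive crossings, we find $n^2/24$ and $n^3/144$, as for large torus knots in~\cite{BM}.
\end{enumerate}
\end{examples}

Lemma~\ref{count} allows us to forget that Gauss diagrams of knots are planar.

\begin{proposition}\label{limit}
Let $f_1,\dots,f_r$ be Vassiliev invariants of degrees $k_i\geq2$, with weight systems $W_i$. The set of vectors $(f_i(K)/n^{k_i})_i$, where $K$ has a diagram with $n$ crossings, converges in the Hausdorff metric. Its limit consists of all limits of vectors
$$\big((2m)^{-k_i}\langle W_i,G\rangle\big)_i,$$
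taken along sequences of arbitrary signed chord diagrams $G$ whose number $m$ of chords goes to infinity.
\end{proposition}

\begin{proof}
By Lemma~\ref{count}, the sets are uniformly bounded, and every limit of their points along a subsequence has the stated form. Conversely, given $G$, choose a singular knot diagram realizing it. Replace each double point by a twist of $\ell$ crossings with the sign of the chord, where $\ell=n/m+O_G(1)$ is odd, and add kinks to get exactly $n$ crossings. For large $n$, all but a proportion $O(1/m)$ of the sets of $k_i$ crossings lie in $k_i$ distinct twists, and then form the same chord diagram as the corresponding chords of $G$. By Lemma~\ref{count}, the vector of this knot is within $O(1/m)$ of the vector of $G$, for all large $n$.
\end{proof}

\section{Signed Triangles and Proof of Theorem~\ref{main}}

\subsection{Reduction to Graphs}

A \emph{signed graph} is a graph with $n$ vertices of weights $w_i=\pm1/n$. We write $p$ and $q$ for the proportions of positive and negative vertices, and set
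$$X=\sum_{i\sim j}w_iw_j,\qquad Y=\frac12\sum_{i,j,l}\max(e_{ijl}-1,0)\,w_iw_jw_l.$$
The sums are over ordered pairs and triples of distinct vertices, and $e_{ijl}$ is the number of edges in the triple. By Proposition~\ref{limit} and the first example, $\lim\F_n$ is the set of limits of $(X,Y)$ on the intersection graphs of large signed chord diagrams.

We also use graphs on measure spaces, with integrals instead of sums. The \emph{model graph} with parameters $a,z,t,u,q,\gamma$ has four positive classes of vertices, which we name after their masses. The classes $z$ and $t$ are cliques, while $a$ and $u$ contain no edges. The negative class $q$ is a disjoint union of $j$ cliques of mass $\delta q$ and one of mass $\epsilon q$, as in the definition of $R(\gamma)$; it has no edges if $\gamma=0$. The pairs of classes
$$(q,a),\quad(a,z),\quad(z,t),\quad(z,u),\quad(t,u)$$
are completely joined, and there are no other edges. Counting pairs and triples gives the expressions~\eqref{model}.

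It is convenient to pass to the complementary graph $B$. Let $b_2$ and $b_3$ be the weighted numbers of its ordered edges and ordered triangles, and let $m=p-q$. Up to $O(1/n)$, we have
\begin{equation}\label{complement}
X=m^2-b_2,\qquad Y=m^3-\tfrac32mb_2+\tfrac12b_3.
\end{equation}
So we have to maximize $b_3$ for given $p$, $q$ and $b_2$.

We need two results on unsigned graphs. Consider a graph on a probability space, whose ordered edges and ordered triangles have measures $\beta$ and $T$. Then
\begin{equation}\label{razborov}
g(\beta)\leq T\leq\beta^{3/2},\qquad\text{where }g(1-\gamma)=1-3\gamma+2R(\gamma).
\end{equation}
The upper bound is the Kruskal--Katona theorem and is attained by a clique. The lower bound is Razborov's theorem~\cite{R} and is attained by the complete multipartite graph with $j$ parts of mass $\delta$ and one of mass $\epsilon$. See \cite[Section~16.3]{L} for this formulation. Let $e(S)$ be the measure of the ordered edges inside a set $S$ of measure $|S|>0$.

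\begin{lemma}\label{dense}
The function $g$ is continuous and non-decreasing, and $T\geq g(e(S)/|S|)$ for every $S$.
\end{lemma}

\begin{proof}
Continuity is clear from the definition. For fixed $j$, differentiating with respect to $\delta$ gives $g'(\beta)=3(1-\delta-\epsilon)\geq0$. In the extremal graph, the common neighbours of two adjacent vertices have mass at most $1-\delta-\epsilon$. Hence $3g\leq\beta g'$, which means that $g(\beta)/\beta^3$ is non-decreasing. Applying~\eqref{razborov} to the graph on $S$, we get
$T\geq|S|^3g(e(S)/|S|^2)\geq g(e(S)/|S|)$.
\end{proof}

\subsection{The Extremal Graphs}

\begin{lemma}\label{extremal}
For every signed graph with $n$ vertices and values $(X,Y)$, there is a model graph with the same $q$ whose values $(X',Y')$ satisfy $X'=X+O(1/n)$ and $Y'\geq Y-O(1/n)$.
\end{lemma}

\begin{proof}
All edges in this proof are edges of $B$. We modify $B$ in three steps, each of which keeps $b_2$ and does not decrease $b_3$.

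\smallskip
\emph{Step 1: ordering the positive vertices.} We use a signed version of the usual compression of graphs. Number the positive vertices and take two of them, $i<i'$. If another positive vertex is adjacent to $i$ but not to $i'$, move this edge to $i'$. If a negative vertex is adjacent to $i'$ but not to $i$, move this edge to $i$. We do so for all vertices at once. The triangles containing both $i$ and $i'$, or neither, are unchanged. Now consider an edge disjoint from $\{i,i'\}$. The number of triangles it forms with $i$ or $i'$ can only change if each of its ends has exactly one neighbour in $\{i,i'\}$. This number then becomes $1$ if the two ends have the same sign, and $0$ otherwise. So $b_3$ does not decrease. Positive edges move up and mixed edges move down, so the process stops after finitely many such operations.

At the end, the positive neighbours of a negative vertex form an initial segment. Moreover, a positive vertex adjacent to $i$ is adjacent to all other $i'>i$. We replace the vertices by intervals of length $1/n$, and adjust the graph within each interval, at a cost of $O(1/n)$. The positive vertices now fill $[0,p]$. Two of them, $\xi'<\xi$, are adjacent exactly when $\xi'>h(\xi)$, where $h(\xi)=\xi$ on some interval $[0,\xi_0]$ and $h$ is non-increasing on $[\xi_0,p]$. A negative vertex $\nu$ is adjacent to a segment $[0,r(\nu)]$.

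If $q=0$, then by~\eqref{razborov} we may replace $B$ by a clique and isolated vertices, which is the complement of a model graph. Otherwise we rescale all masses so that $q=1$. Let $\beta$ and $T$ refer to the graph on the negative vertices, and let $\psi(r)=2\int_0^r(\xi-h(\xi))\,d\xi$ be the measure of the ordered edges in $[0,r]$. Three positive vertices form a triangle exactly when the two smallest are adjacent. Therefore
\begin{equation}\label{b}
\begin{split}
b_2&=\psi(p)-2\int r+\beta,\\
b_3&=6\int_0^p(\xi-h(\xi))(p-\xi)\,d\xi-3\int\psi(r)+3\iint_{\nu\sim\nu'}\min(r(\nu),r(\nu'))-T.
\end{split}
\end{equation}

\emph{Step 2: making $r$ constant.} Let $\bar r$ and $V$ be the mean and the variance of $r$, and put
$$\Delta=\sup_S\frac{e(S)}{|S|}-\beta,\qquad\eta=\min(p-\bar r,\Delta/2),\qquad\rho=\bar r+\eta,$$
where $S$ runs over the sets of negative vertices. We replace $r$ by the constant $\rho$, and the negative graph by Razborov's graph of density $\beta+2\eta\leq1$. This keeps $b_2$, and it does not increase $T$, by Lemma~\ref{dense}. Let $S_\xi=\{r>\xi\}$ and
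$$J=\iint_{\nu\sim\nu'}\min(r(\nu),r(\nu'))-\beta\bar r=\int_0^p\big(e(S_\xi)-\beta|S_\xi|\big)\,d\xi.$$
In view of~\eqref{b}, we have to show that
\begin{equation}\label{goal}
J\leq\eta\beta+2\eta\rho+\int\psi(r)-\psi(\rho).
\end{equation}

We first claim that $\int\psi(r)-\psi(\rho)\geq\min(0,\int r^2-\rho^2)$. If $\rho\leq\xi_0$, then $\psi(\rho)=0$ and this is clear. Otherwise, put $f=h(\rho)\in[0,\rho]$. Then $\psi'(\xi)\geq2(\xi-f)_+$ for $\xi>\rho$, and the opposite inequality holds for $\xi<\rho$. Hence
$$\int\psi(r)-\psi(\rho)\geq\int(r-f)_+^2-(\rho-f)^2.$$
The right-hand side is a concave function of $f$. It equals $\int r^2-\rho^2$ at $f=0$ and is non-negative at $f=\rho$, which proves the claim. Since $\int r^2-\rho^2=V+\eta^2-2\eta\rho$, inequality~\eqref{goal} will follow from
\begin{equation}\label{goal2}
J\leq\eta\beta+\min(2\eta\rho,V).
\end{equation}

We have $e(S)-\beta|S|\leq\phi(|S|)$, where $\phi(\sigma)=\min(\Delta\sigma,\beta(1-\sigma))$. This gives $J\leq\beta(p-\bar r)$, which settles the case $\eta=p-\bar r$. In the case $\eta=\Delta/2$, it gives $J\leq\Delta\bar r\leq2\eta\rho$. To get the last bound, identify the negative vertices with $[0,1]$ so that $r$ is non-increasing. Since $\phi(0)=\phi(1)=0$ and $\int_0^1\phi'^2=\beta\Delta$, we find
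$$J\leq\int_0^p\phi(|S_\xi|)\,d\xi=\int_0^1(r-\bar r)\phi'\leq V+\frac{\beta\Delta}4\leq V+\eta\beta.$$
This proves~\eqref{goal2}.

\smallskip
\emph{Step 3: simplifying the positive part.} Suppose first that $\rho<\xi_0$. For $\tau\in[\rho,\xi_0]$, replace $\rho$ by $\tau$ and $h$ by $\min(h,\tau)$. This only adds edges, and leaves $[0,\tau]$ without edges, so $b_3$ does not decrease. The new $b_2$ is at least the old one for $\tau=\rho$, and at most the old one for $\tau=\xi_0$. Thus it is unchanged for some $\tau$, and we may assume that $\xi_0\leq\rho$.

Next, replace $h$ on $(\rho,p]$ by its mean value $z$, with $z=0$ if $\rho=p$. Both $h$ and $p-\xi$ are non-increasing there, so $b_3$ does not decrease, by Chebyshev's integral inequality. Now all edges inside $[0,\rho]$ lie in $(z,\rho]$. The vertices of $(z,\rho]$ all have the same neighbours outside this interval, namely the clique $(\rho,p]$ and the negative vertices. By~\eqref{razborov}, we may therefore replace the graph on $(z,\rho]$ by a clique of mass $u=\sqrt{\psi(\rho)}$ and a set of mass $t=\rho-z-u$ without edges. After scaling back, this is the complement of a model graph, in which $(\rho,p]$ is the class $a$. We conclude by~\eqref{complement}.
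\end{proof}

\subsection{Filling the Region}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $(q,x,y)$ be a limit of values of $(q,X,Y)$ on large signed graphs. Lemma~\ref{extremal} and the compactness of the set of parameters give $y\leq M(q,x)$. Reversing all signs turns $(q,x,y)$ into $(1-q,x,-y)$. Hence $\lim\F_n\subset\F$.

For the converse, we use chords that join two parallel lines. Two of them cross when their orders on the two lines differ. The model graphs are limits of intersection graphs of such diagrams: arrange the classes in the orders
$$t,\ u,\ a,\ z,\ q\qquad\text{and}\qquad z,\ u,\ t,\ q,\ a,$$
and reverse the order inside each clique. Here the positive chords precede the negative ones on the first line. After a reflection, the same is true for model graphs with reversed signs.

Fix $q$ and $x$, and place $n$ chords on the first line, the last $\lfloor qn\rfloor$ of them being negative. A diagram is then given by a permutation, the order on the second line. Let $\pi_0$ be the permutation that just exchanges the positive and the negative block. Each pair of chords ordered differently from $\pi_0$ adds $2/n^2$ to $X$. So $X$ is an affine function of the distance to $\pi_0$, measured in adjacent transpositions.

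The models provide two permutations with $X=x+o(1)$, and with $Y=M(q,x)+o(1)$ and $Y=-M(1-q,x)+o(1)$, respectively. One transposition changes $Y$ by at most $3/n^2$. After $o(n^2)$ transpositions, we may thus assume that both permutations have the same distance $\lambda$ to $\pi_0$. Each of them lies on a shortest path from $\pi_0$ to the reverse of $\pi_0$. By the theorem of Matsumoto and Tits \cite[Theorem~3.3.1]{BB}, two such paths are related by commutation and braid moves. Under one move, the permutation at distance $\lambda$ changes in the order of at most three pairs, so that $Y$ changes by $O(1/n^2)$. Therefore all values between $-M(1-q,x)$ and $M(q,x)$ occur in the limit, and Proposition~\ref{limit} gives $\F\subset\lim\F_n$.
\end{proof}

\section{The Shape of the Fish}

\subsection{The Nose and the Tail}

The set $\F$ is symmetric about the $x$-axis and lies over the interval $[-\frac12,1]$. We denote its upper boundary by $U(x)=\max_qM(q,x)$, and put $x_0=1-\sqrt2$.

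In a model graph, let $p=1-q$ and $\rho=s+u$, and let $X_+$ and $Y_+$ be the terms of~\eqref{model} that do not contain $q$. We have $Y_+\leq X_+$, because $\max(e-1,0)\leq2e/3$ for $e\leq3$. Expanding~\eqref{model}, we obtain
\begin{equation}\label{loss}
\begin{split}
Y&=\tfrac32p(X+q)-\Lambda,\\
\Lambda&=\tfrac32X_+-Y_++\tfrac32qu^2+\tfrac32(1+\gamma)\rho q^2+R(\gamma)q^3\geq0.
\end{split}
\end{equation}

\begin{proposition}\label{arcs}
For $-\frac12\leq x\leq x_0$, we have $U(x)=-\frac34x\sqrt{1+2x}$. For $\frac12\leq x\leq1$, the least value of $|y|$ with $(x,y)\in\F$ is $\frac12(x+1)\sqrt{2x-1}$.
\end{proposition}

\begin{proof}
Let $x\leq x_0$. The condition $x\geq-2pq$ gives $p\geq\frac12(1-\sqrt{1+2x})$, and this number is at least $\frac12(1+x)$. So the bound $\frac32p(x+1-p)$ given by~\eqref{loss} is largest for the least possible $p$. There it has the stated value, and it is attained for $\rho=\gamma=0$.

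Let $x\geq\frac12$. By symmetry, we may consider a signed graph with $m=p-q\geq0$. We turn it into a disjoint union of a positive and a negative clique, adding or deleting one edge at a time. Each step increases $X$ by $2/n^2$ and changes $Y$ by at most $3/n^2$. In the limit, the final values are $X_m=\frac12(1+m^2)$ and $Y_m=\frac14m(3+m^2)$. Thus $m\geq\sqrt{2x-1}$ and $y\geq Y_m-\frac32(X_m-x)$. The derivative of this bound in $m$ is $\frac34(1-m)^2$. So its minimum is at $m=\sqrt{2x-1}$, where it is attained by the two cliques.
\end{proof}

\subsection{Infinitely Many Arcs}

Both curves of Proposition~\ref{arcs} are cubics, like those found by Okuda. The picture changes immediately to the right of $x_0$.

\begin{proposition}\label{scales}
The set $\F$ is not semialgebraic.
\end{proposition}

\begin{proof}
In a model graph with $q>0$, put $E=X_++2q\rho$ and $H=X+2pq=\gamma q^2+E$. By~\eqref{loss}, we have $\Lambda\geq R(\gamma)q^3+qE/2$, with equality if $E=0$. By the Cauchy--Schwarz inequality, $R(\gamma)\geq\gamma^2$, with equality exactly on the set $Z=\{0,1,\frac12,\frac13,\dots\}$. Moreover, $H^2/q\leq\gamma^2q^3+2HE/q$. So if $H<q^2/4$, then
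$$Y\leq\Phi(p,X)=\tfrac32p(X+q)-\frac{(X+2pq)^2}{q},$$
with equality if and only if $\rho=0$ and $\gamma=H/q^2\in Z$.

Let $x$ decrease to $x_0$, and choose model graphs with values $(x,U(x))$. The models with $\rho=\gamma=0$ give a lower bound on $U(x)$ that converges to $U(x_0)=\frac38(1+x_0)^2$. On the other hand, \eqref{loss} gives
$$U(x)\leq\tfrac38(1+x)^2-\tfrac32\big(p-\tfrac12(1+x)\big)^2.$$
Hence $p$ converges to $p_0=\frac12(1+x_0)$, and $H$ converges to $x_0+2p_0(1-p_0)=0$.

At $(p_0,x_0)$, we have $\partial_p\Phi=0$ and $\partial_p^2\Phi<0$. So, for $x$ near $x_0$, the function $\Phi(\cdot,x)$ has a unique maximum $p(x)$ near $p_0$, and $p(x)$ is analytic and semialgebraic. Let $\gamma(x)$ be the value of $H/q^2$ at $(p(x),x)$. Differentiating the equation $\partial_p\Phi=0$, we find at $x_0$
$$\frac{dH}{dx}=\frac{1+(q-p)}{1+8(q-p)^2/(3q)}>0.$$
Thus $\gamma(x_0)=0$ and $\gamma'(x_0)>0$. For $x$ slightly larger than $x_0$, we have shown that $U(x)\leq\Phi(p(x),x)$, with equality if and only if $\gamma(x)\in Z$. Equality therefore holds on an infinite discrete set. This is impossible if $U$ is semialgebraic.
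\end{proof}

\subsection{Integer Points}

Our last application shows that Okuda's set has no gaps in the interior of the fish.

\begin{proposition}
Let $C$ be a compact subset of the interior of $\F$. For large $n$, every $(b,c)\in\Z^2$ with $(8b/n^2,24c/n^3)\in C$ is the value of $(v_2,v_3)$ on a knot having a diagram with $n$ crossings.
\end{proposition}

\begin{proof}
Define the size of $(b,c)$ as $\max(|b|^{1/2},|c|^{1/3})$. The models with $q=\frac12$ and $z=u=\gamma=0$ have $X=t^2-a$ and $Y=t^3+\frac34at$, where $a+t=\frac12$. Hence $\F$ contains a neighbourhood of the origin. By Theorem~\ref{main}, an integer point of large size $\sigma$ differs from the value of a knot with $O(\sigma)$ crossings by an integer point of size at most $\sigma/2$. The points of bounded size are sums of $(1,\pm1)$ and $(-1,0)$, the values of the trefoils and of the figure-eight knot. Taking connected sums, we realize every integer point of size $\sigma$ with $O(\sigma)$ crossings.

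Now choose $\theta<1$ so close to $1$ that $(b,c)$, rescaled with $\lfloor\theta n\rfloor$ instead of $n$, still lies in $\F$. By Theorem~\ref{main}, a knot with $\lfloor\theta n\rfloor$ crossings realizes $(b,c)$ up to an error of size $o(n)$. We correct this error by a connected summand with $o(n)$ crossings, and add kinks.
\end{proof}

\appendix

\section{Willerton's Conjecture}

Lemma~\ref{count} implies that $|v_3|\leq n^3/24+o(n^3)$. Willerton conjectured the following exact bound \cite[Conjecture~2.11]{O}, which is attained by $T(2,n)$ for odd $n$. Okuda obtained the bound $n(n-1)(n-2)/15$ (see~\cite{O}), and Abe~\cite{A} proved the conjecture for torus knots. We are not aware of an earlier proof for all knots.

\begin{proposition}
If $K$ has a diagram with $n$ crossings, then
$$|v_3(K)|\leq\frac{n(n^2-1)}{24}.$$
\end{proposition}

\begin{proof}
By the formula of Polyak and Viro \cite[Theorem~2]{PV1}, we have $v_3(K)=\sum_Sc(S)\epsilon(S)$, where $S$ runs over the triples of arrows of the Gauss diagram. Here $c(S)=1$ if the three arrows cross pairwise, with heads and tails alternating on the circle. Further, $c(S)=\frac12$ for one diagram in which two disjoint arrows cross the third in opposite directions. In all other cases $c(S)=0$.

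We orient the intersection graph of the arrows, from $\alpha$ to $\alpha'$ if $\alpha'$ crosses $\alpha$ from right to left. A triple with $c(S)=1$ is then a cyclic triangle. A triple with $c(S)=\frac12$ is a directed path whose ends are not adjacent. Complete the graph to a tournament by orienting each missing edge at random. Every triple $S$ becomes a cyclic triangle with probability at least $c(S)$, so $|v_3(K)|$ is at most the expected number of cyclic triangles. By the classical count of Kendall and Babington Smith~\cite{KS}, a tournament with out-degrees $d_i$ has
$$\binom n3-\sum_i\binom{d_i}2\leq\binom n3-n\binom{(n-1)/2}2=\frac{n(n^2-1)}{24}$$
cyclic triangles.
\end{proof}

\end{document}
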